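\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ga}{\mathbb{G}_a^{\mathrm{an}}}

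\title{Perfectoid covers of analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a smooth commutative group over an arbitrary perfectoid space, such that $[p]$ is an isogeny. We show that $\varprojlim_{[p]}G$ has a perfectoid tilde-limit if and only if no geometric fibre of characteristic $0$ receives a non-zero homomorphism from the additive group. This applies to all abelian schemes. Over an algebraically closed field we give a perfectoidness criterion for all towers of isogenies, and we show that this criterion fails in families.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. To a commutative analytic group $G$ one can attach the tower
\[\cdots\xrightarrow{[p]}G\xrightarrow{[p]}G\xrightarrow{[p]}G.\]
Blakestad, Gvirtz, Heuer, Shchedrina, Shimizu, Wear and Yao \cite[Theorem 1]{BGH} proved that this tower has a perfectoid tilde-limit when $G$ is an abeloid variety over an algebraically closed non-archimedean field $K$ of residue characteristic $p$. They asked which other groups have this property, mainly for $[p]$ surjective, and they raised the same question for families of abelian varieties over a perfectoid ring \cite[Question 2.11, Remark 2.12]{BGH}.

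The main purpose of this article is to answer both questions for all smooth groups on which $[p]$ is an \emph{isogeny}, that is, finite locally free and surjective. The base is any perfectoid space. It need not live over a field, and it may have points of both characteristics.

\begin{mainthm}\label{t:families}
Let $S$ be a perfectoid space and let $G$ be a smooth commutative adic group over $S$ such that $[p]\colon G\to G$ is an isogeny. The following are equivalent:
\begin{enumerate}
\item There is a perfectoid tilde-limit $G_\infty\sim\varprojlim_{[p]}G$.
\item For every geometric point $s$ of $S$ of characteristic $0$, we have $\Hom(\Ga,G_s)=0$.
\end{enumerate}
In particular, $G_\infty$ exists if $G$ is the analytification of an abelian scheme over a perfectoid Tate ring.
\end{mainthm}

Over a field we can treat arbitrary towers of isogenies. A \emph{disc} in a tower $(G_n)_{n\in\N}$ is a compatible system of morphisms from the closed unit disc to the $G_n$, not all constant, defined over some complete algebraically closed extension field.

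\begin{mainthm}\label{t:field}
Let $\cdots\to G_1\to G_0$ be a tower of isogenies of smooth rigid groups over $K$. It has a perfectoid tilde-limit if and only if it contains no disc.
\end{mainthm}

Here $K$ has any characteristic, the groups may be non-commutative, the isogenies may be inseparable, and the limit of their kernels need not be a $p$-adic Lie group. Condition (2) of Theorem~\ref{t:families} also amounts to the absence of discs in the fibres, so one might hope that both theorems are cases of a single fibrewise criterion. This is false:

\begin{mainthm}\label{t:counter}
Suppose that $K$ has characteristic $p$, and let $S$ be the perfectoid closed unit disc over $K$. There is a tower of \'etale isogenies of smooth commutative $S$-groups which has no perfectoid tilde-limit, although each of its geometric fibres has one.
\end{mainthm}

Before \cite{BGH}, the $[p]$-tower was known to be perfectoid for $p$-divisible groups \cite{SW} and for abelian varieties of good reduction \cite[Lemme A.16]{PS}, because $[p]$ factors through Frobenius on a formal model modulo $p$. The proof in \cite{BGH} reduces to good reduction by Raynaud uniformisation.

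The closest later work is that of Bellovin, Cai and Howe \cite[Theorem 1.4]{BCH}. For $K$ of characteristic $0$, they determine which intermediate covers of the tower are perfectoid when $G$ is a semi-abelian variety or a $p$-divisible rigid analytic group in the sense of Fargues \cite{Fargues}. Their proof for semi-abelian varieties uses canonical subgroups on Siegel varieties. They leave the semi-abeloid case open \cite[Remark 1.6]{BCH}, and we deduce it from Theorem~\ref{t:field}. For the related conjecture of Rodr\'iguez Camargo on $p$-adic Lie torsors over smooth rigid spaces, see \cite{RC,He,QY}. Gerth \cite{Gerth} has extended the classification of Fargues to families over $\Q_p$.

Our starting point is the observation in \cite[\S1.2]{BCH} that perfectoidness near the identity makes a neighbourhood of the diagonal \emph{relatively} perfectoid. We show how to descend from such a neighbourhood to the tower itself. No uniformisation or formal model of $G$ is needed. The proof of Theorem~\ref{t:families} has three steps:
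\begin{enumerate}
\item On a tube of radius $|p|^N$ around the diagonal, identify the tower with a Kummer tower and show that it is perfectoid.
\item Bring approximate $p$-th roots from the tube back to the tower, using Tate's normalised traces followed by a norm.
\item Extend the result across the locus $p=0$, where the tube collapses. This is possible because the first two steps measure all errors by powers of $|p|$.
\end{enumerate}

In \S2 we express perfectoidness in terms of approximate roots and prove some lemmas about it. Step (2) is carried out in \S3, for towers that need not consist of groups. We prove Theorem~\ref{t:field} in \S4, and we complete the proof of Theorem~\ref{t:families} in \S5. In \S6 we apply the theorems to abelian schemes, semi-abeloid varieties and Drinfeld modules. The appendix contains the example of Theorem~\ref{t:counter}. We do not treat towers whose transition maps are not finite.

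\section*{Notation}

The letters $K$ and $C$ denote complete algebraically closed non-archimedean fields of residue characteristic $p$. A geometric point of $S$ is a morphism $\Spa(C,\O_C)\to S$ for any such $C$. A \emph{point} of a complete Tate ring is a continuous homomorphism to some $C$. We write $\B_C$ for the closed unit disc, with coordinate $\lambda$.

For perfectoid rings and spaces, including almost purity and the almost vanishing of the higher cohomology of $\O^+$ on affinoids, we refer to \cite{Sch12} and \cite[\S3, \S6]{ECD}. Our assertions are local on $S$, so we take $S=\Spa(R,R^+)$ affinoid perfectoid. We fix a pseudo-uniformiser $\varpi\in R^\circ$ which divides $p$ and has compatible $p$-power roots. The letter $\pi$ denotes one of two elements:
\begin{center}
either $\pi=\varpi$, or $\pi\in p\,R^{\circ\times}$ is an element with compatible $p$-power roots.
\end{center}
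These exist by \cite[Lemma 3.9]{BMS}, which also shows that Frobenius is surjective on $P^\circ/p$ for every perfectoid Tate ring $P$. In both cases $\varpi\mid\pi\mid p$ in $R^\circ$. Exponents of $\pi$ lie in $\Z[1/p]$.

Smooth spaces over $S$ are understood as in \cite[\S IV.4.1]{FS}. Their affinoid opens have uniform rings of functions. They are covered by affinoids $U=\Spa(A,A^+)$ with a \emph{toric chart}: a map $t=(t_1,\dots,t_d)$ to the affinoid torus over $S$ which is a composition of rational embeddings and finite \'etale maps. Such a chart gives a perfectoid ring
\begin{equation}\label{e:toric}
P=A\,\widehat\otimes_{R\langle t^{\pm1}\rangle}R\langle t^{\pm1/p^\infty}\rangle=\widehat{\bigoplus}_{a\in I}A\,t^a,\qquad I=\big(\Z[1/p]\cap[0,1)\big)^d.
\end{equation}

A \emph{tower} is a sequence $\cdots\to X_1\to X_0$ of finite locally free surjective maps of smooth $S$-spaces. For an affinoid open $U=\Spa(A,A^+)$ of $X_0$, we write $U_n=\Spa(A_n,A_n^+)$ for its preimage in $X_n$. This is affinoid, with $A_n$ finite projective over $A$, by \cite[Theorem 2.7.7]{KL}. A disc in a tower over $S$ is a disc in one of its geometric fibres.

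\section{Tilde-limits and approximate roots}

\subsection{Pre-perfectoid rings}

\begin{definition}
A \textbf{$\pi$-ring} is an $R[1/\pi]$-algebra $\cA$ with a family of homomorphisms $x\colon\cA\to C_x$, called \textbf{test points}, such that $|\pi(x)|=1/2$ and $x(R^\circ)\subseteq\O_{C_x}$, and such that $\|f\|:=\sup_x|f(x)|$ is finite for all $f\in\cA$. It is \textbf{pre-perfectoid} if its separated completion is perfectoid or zero.
\end{definition}

If $A$ is a complete Tate $R$-algebra, then $A[1/\pi]=A^\circ[1/\pi]$ is a $\pi$-ring. Its test points are the points of $A$ at which $\pi\neq0$, each normalised by $|\pi|=1/2$. We write $\|\cdot\|_\pi$ for this seminorm. Thus $\|\cdot\|_\varpi$ is the spectral seminorm, and in general $\|f\|_\pi\le2^{-c}$ means that $|f|\le|\pi|^c$ wherever $\pi\ne0$.

A faithful finite projective algebra over a $\pi$-ring $\cA$ is a $\pi$-ring, whose test points are all extensions of those of $\cA$. Its seminorm can be read off from characteristic polynomials, so it depends only on the seminorm of $\cA$. The same applies to the union of a sequence of such extensions.

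Since $|p|\le|\pi|$ at a test point, we have for $a\in C_x$ and $b\in\O_{C_x}$ the implication
\begin{equation}\label{e:roots}
|a^{p^k}-b^{p^k}|\le|\pi|\quad\Longrightarrow\quad|a-b|\le|\pi|^{1/p^k}.
\end{equation}
Parts (2) and (4) of the next lemma are variants of results of Kedlaya and Liu \cite[Theorem 3.6.17, Proposition 3.6.22]{KL}.

\begin{lemma}\label{l:basic}
Let $\cA$ be a $\pi$-ring.
\begin{enumerate}
\item $\cA$ is pre-perfectoid if and only if there is $c<1$ such that every $f$ with $\|f\|<1$ satisfies $\|f-g^p\|\le c$ for some $g\in\cA$. In this case, for $\|f\|\le1$ and $k\ge1$ there is $g\in\cA$ with $\|f-g^{p^k}\|\le|\pi|$.
\item If $\cA$ is pre-perfectoid and $\cA\to\cA'$ is a contractive map of $\pi$-rings with dense image, then $\cA'$ is pre-perfectoid.
\item Suppose that $\cA$ is pre-perfectoid and that $p$ is zero or invertible in $\cA$. Then $\cA[Z]/(Z^{p^m}-t)$ is pre-perfectoid for every $t\in\cA^\times$.
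\item If $\cA$ has a pre-perfectoid algebra $\cA'$ which is free of rank $p^k$, then $\cA$ is pre-perfectoid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The completion $\widehat\cA$ is a uniform Tate ring, and $\widehat\cA^\circ$ is its unit ball. Suppose that the condition holds. Applying it to $\pi^{p\epsilon}f$ for small $\epsilon>0$, we see that it holds for $\|f\|\le1$ with a slightly larger $c$. So Frobenius is surjective on $\widehat\cA^\circ/\pi^\eta$ for small $\eta>0$, and $\widehat\cA$ is perfectoid. The remaining assertions follow from the surjectivity of Frobenius on $\widehat\cA^\circ/p$.

(2) Let $f\in\cA$ have image of norm $<1$. Then $\widehat\cA\to\widehat\cA'$ extends to the rational localisation $\widehat\cA\langle f\rangle$. This ring is perfectoid and $f$ is power-bounded in it, so $f$ is a $p$-th power in $\widehat\cA'^\circ/p$. Now use density and (1).

(3) If $p$ is invertible, this is almost purity. If $p=0$, the algebra maps isometrically onto a dense subring of the perfect ring $\widehat\cA$.

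(4) Let $f\in\cA$ with $\|f\|\le1$, and choose $g\in\cA'$ with $\|f-g^{p^{k+1}}\|\le|\pi|$. At a test point $x$ of $\cA$, write $f(x)=b^{p^{k+1}}$. By \eqref{e:roots}, the norm $N_{\cA'/\cA}(g)(x)$ is a product of $p^k$ numbers within $|\pi|^{1/p^{k+1}}$ of $b$. Hence $\|f-N_{\cA'/\cA}(g)^p\|\le|\pi|^{1/p^{k+1}}$, and (1) applies.
\end{proof}

\subsection{Tilde-limits}

We use the definition in \cite[Definition 2.1]{BGH} and \cite[Definition 2.4.1]{SW}. So $X\sim\varprojlim X_n$ means that $|X|=\varprojlim|X_n|$, and that $X$ is covered by affinoids $V$ for which the functions pulled back from affinoid opens of the $X_n$ are dense in $\O(V)$.

\begin{lemma}\label{l:existence}
Let $(X_n)$ be a tower. If $X_0$ is covered by affinoids $U$ for which the $\varpi$-ring $\varinjlim A_n$ is pre-perfectoid, then the tower has a perfectoid tilde-limit.
\end{lemma}

\begin{proof}
Let $(A_\infty,A_\infty^+)$ be the completion of $\varinjlim(A_n,A_n^+)$. Then $\Spa(A_\infty,A_\infty^+)\sim\varprojlim U_n$ by \cite[Proposition 2.4.2]{SW}, applied with the rings of definition $A_n^\circ$. This space represents $\varprojlim\Hom(-,U_n)$ on perfectoid spaces, so these spaces glue.
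\end{proof}

For the converse direction we need the following fact, which will be used again in \S5:
\begin{equation}\label{e:constant}
\text{an element of $C\langle\xi_1,\dots,\xi_d\rangle$ with $p^n$-th roots for all $n$ is constant.}
\end{equation}
Indeed, a non-zero such element $w$ is a unit by unique factorisation. We may assume that $w$ and its roots $w_n$ take the value $1$ at the origin. Then $|w_n(\xi)-1|\le|\xi|$, so $w(\xi)=\lim w_n(\xi)^{p^n}=1$ for $|\xi|<1$.

Call a function on an open $V\subseteq X$ \emph{of finite level} if it is pulled back from an open subset of some $X_n$ containing the image of $V$.

\begin{lemma}\label{l:nodisc}
Let $(X_n)$ be a tower of groups with a perfectoid tilde-limit $X$.
\begin{enumerate}
\item $X$ is covered by affinoid perfectoids $V$ such that the functions of finite level are dense in $\O(V')$ for every rational subset $V'\subseteq V$.
\item The tower contains no disc.
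\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with an affinoid as in the definition. Its rational subsets can be defined by functions of finite level, so they inherit the density. Those that lie in an affinoid perfectoid open of it are affinoid perfectoid.

(2) A compatible system $\gamma_n\colon\B_C\to X_n$ gives a continuous map $|\B_C|\to|X|$. Fix $n$. After shrinking the disc, we may assume that it maps to some $V$ as in (1) which lies over an affinoid open of $X_n$. Pullback of functions of finite level is contractive for the spectral norms, so it extends to a continuous map $\O(V)\to C\langle\lambda\rangle$. A perfectoid ring is topologically generated by elements with all $p$-power roots. By \eqref{e:constant}, the image therefore lies in $C$. So $\gamma_n$ is constant near $0$, and hence constant, as rigid groups are separated.
\end{proof}

\subsection{Extending functions across $\pi=0$}

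The next two lemmas give a form of the perfectoid Riemann extension theorem, for which compare \cite[\S II.3]{Sch15} and \cite{Andre,Bhatt}. Here we normalise points by $|\varpi|=1/2$.

\begin{lemma}\label{l:cutoff}
Let $P$ be a perfectoid $R$-algebra. Cover $X=\Spa(P,P^\circ)$ by $X_+=\{|\pi|\ge|\varpi|^k\}$ and $X_-=\{|\pi|\le|\varpi|^k\}$. Let $w\in P[1/\pi]$ have supremum norm $<\delta$ on $X_+\cap X_-$. Then there is $j\in P$ with $|j-w|\le\delta$ on $X_+$ and $|j|\le\delta$ on $X_-$.
\end{lemma}

\begin{proof}
Since $H^1(X,\O^+)$ is almost zero, we have $w=w_+-w_-$ on the intersection, where $w_\pm\in\O(X_\pm)$ have norm $\le\delta$. Glue $w-w_+$ on $X_+$ to $-w_-$ on $X_-$.
\end{proof}

\begin{lemma}\label{l:riemann}
Let $A$ be a perfectoid $R$-algebra, or the ring of a smooth affinoid over $S$. Let $w\in A[1/\pi]$ with $\|w\|_\pi\le1$, and let $\eta>0$. Then there is $j\in A^\circ$ which agrees with $\pi^\eta w$ at all points where $\pi\ne0$, and vanishes at all other points. If $A$ is perfectoid, the $\pi$-ring $A[1/\pi]$ is pre-perfectoid.
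\end{lemma}

\begin{proof}
Let $A$ be perfectoid. Lemma~\ref{l:cutoff} applied to $\pi^\eta w$ gives $j_k\in A$ whose values are everywhere within $2^{1-k\eta}$ of the required ones. Take $j=\lim j_k$. For the last assertion, take $\eta=1/p$ and write $j\equiv g^p$ modulo $pA^\circ$. Then $\|w-(g/\pi^{\eta/p})^p\|_\pi\le2^{\eta-1}$, and Lemma~\ref{l:basic}(1) applies.

In the smooth case, $j$ is determined by its values, so we may work locally and assume that there is a toric chart. Let $\rho\colon P\to A$ be the projection onto the summand $a=0$ of \eqref{e:toric}. Write $w=b/\pi^k$ with $b\in\pi A$. Let $j'\in P$ be the solution for $\eta/2$. Comparing values gives $\pi^kj'=\pi^{\eta/2}b$, hence $\pi^k\rho(j')=\pi^{\eta/2}b$. So we can take $j=\pi^{\eta/2}\rho(j')$.
\end{proof}

\section{Descent from a tube around the diagonal}

In this section $(U_n)$ is a tower over an affinoid $U=\Spa(A,A^+)$ with a toric chart $t$, and $P$ is as in \eqref{e:toric}. We assume that $p$ is zero or invertible in $R[1/\pi]$.

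\subsection{Tubes}

Let $\xi=(\xi_1,\dots,\xi_d)$. For $N_0$ large, Taylor expansion gives a continuous $R$-algebra map
\[\tau\colon A\to A\langle\xi/\varpi^{N_0}\rangle,\qquad\tau(t)=t+\xi,\qquad\tau\equiv\mathrm{id}\bmod\xi.\]
This is clear for the torus. After increasing $N_0$, it passes to finite \'etale covers by Hensel's lemma, and to rational subsets because these are unchanged by small perturbations of the defining functions. We have $\partial_{\xi_i}\tau(f)=\tau(\partial_{t_i}f)$.

For a point $x$ of $A$, the map $\xi\mapsto\tau(x,\xi)$ is the unique section of the \'etale map $t$ through $x$ over the polydisc of radius $|\varpi|^{N_0}$ around $t(x)$. By uniqueness,
\begin{equation}\label{e:symmetry}
y=\tau(x,\xi)\quad\Longleftrightarrow\quad x=\tau(y,-\xi).
\end{equation}

Let $Q_0$ be the completion of $P[1/\pi]$ for $\|\cdot\|_\pi$. It is perfectoid by Lemma~\ref{l:riemann}. Let $Q_0\to Q_1\to\cdots$ be faithful finite \'etale maps, and let $Q$ be the completed union, which is again perfectoid. For $N>N_0$ we have $\|\pi^N/\varpi^{N_0}\|_\pi<1$, so $\tau$ induces a ring homomorphism $A\to Q\langle\xi/\pi^N\rangle$.

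\begin{definition}
The \textbf{tube} attached to $Q$ and $N$ is
\[E=\varinjlim E_n,\qquad E_n=A_n\otimes_{A,\tau}Q\langle\xi/\pi^N\rangle,\]
with the seminorm which extends the Gauss norm of $E_0=Q\langle\xi/\pi^N\rangle$.
\end{definition}

A point $y\colon Q\to C$ maps $P^\circ$ into $\O_C$. We call it \emph{inner} if $|\varpi(y)|<1$. It then restricts to a point of $P$. If $y$ is not inner, which can only happen for $\pi\neq\varpi$, then it maps all of $P=P^\circ[1/\varpi]$ into $\O_C$.

By construction, the inner points already compute the norm of $Q$. As test points of $E_n$ we can therefore take the triples $(y,\xi,x)$, where $y\colon Q\to C$ is inner, $\xi\in C^d$ satisfies $|\xi|\le|\pi|^N$, and $x$ is a point of $A_n$ over $\tau(y,\xi)$.

\begin{lemma}\label{l:inverse}
Let $u_1,\dots,u_h\in Q\langle\xi/\pi^N\rangle$. Suppose that their Jacobian matrix at $\xi=0$ has rank $d$ at every point of $Q$. Then $Q[u_1,\dots,u_h]$ is dense in $Q\langle\xi/\pi^{N'}\rangle$ for $N'\gg N$.
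\end{lemma}

\begin{proof}
The $d\times d$ minors generate the unit ideal of $Q$. So there are $Q$-linear combinations $w_i$ of the $u_j-u_j(0)$ with $w_i\equiv\xi_i$ modulo $(\xi)^2$. For large $N'$ we have $w_i/\pi^{N'}\equiv\xi_i/\pi^{N'}$ modulo $\pi Q^\circ\langle\xi/\pi^{N'}\rangle$. The claim follows by successive approximation.
\end{proof}

\subsection{Descent}

Seen from $U_n$, the tube is essentially a family of small perfectoid polydiscs. We will average over them by means of the normalised traces of Tate \cite{Tate}. These have norm close to $1$ on polydiscs of radius close to $1$:

\begin{lemma}\label{l:trace}
Let $z\in\O_C^d$, let $r\in|C^\times|$ with $|p|<r<1$, and let $D$ be the polydisc $\{|Y-z|\le r\}$. Let $(F_a)_{a\in I}$ be a family in $\O(D)$ which tends to $0$. Then
\[\|F_0\|\le r^{-d}\sup\Big|\sum_{a\in I}F_a(Y)Y^a\Big|,\]
where the supremum runs over all $Y\in D(C)$ together with compatible $p$-power roots of the $Y_i$.
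\end{lemma}

\begin{proof}
Choose $\sigma$ with $\sigma_i^p=z_i$, and let $D'=\{|Z-\sigma|\le r^{1/p}\}$. This maps to $D$ by $Y_i=Z_i^p$. Put $W_i=Z_i-\sigma_i$ and $V_i=Y_i-z_i$. On $D'$ we have $\|V_i-W_i^p\|\le|p|<r=\|W_i^p\|$. Hence the elements $W^jV^k$ with $j\in\{0,\dots,p-1\}^d$ and $k\in\N^d$ form an orthogonal basis of $\O(D')$, with norms $r^{|j|/p+|k|}$.

In particular, $\O(D')$ is free over $\O(D)$ on these $W^j$, and so also on the corresponding $Z^j$. Let $\psi\colon\O(D')\to\O(D)$ be the coefficient of $Z^0$. Then $\psi(W^jV^k)=(-\sigma)^jV^k$, so $\|\psi\|\le r^{-d(1-1/p)}$.

We may assume that almost all $F_a$ vanish. Then $F_0$ is obtained from the sum by a finite composition of such operators, for the radii $r,r^{1/p},r^{1/p^2},\dots$. The product of their norms is at most $r^{-d}$.
\end{proof}

The radius of the tube is not close to $1$. But it can be made so by adjoining $p^m$-th roots of the coordinates, and Lemma~\ref{l:basic}(4) allows us to remove these roots afterwards.

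\begin{proposition}\label{p:descent}
If some tube $E$ is pre-perfectoid, then the $\pi$-ring $\varinjlim A_n[1/\pi]$ is pre-perfectoid.
\end{proposition}

\begin{proof}
Choose $r\in|\pi|^{\Q}$ with $|\pi|<r<1$ and $r^d\ge|\pi|^{1/(2p)}$. Then choose $m$ with $r^{m+1}\le|\pi|^N$. Put
\[A'=A[t_1^{1/p^m},\dots,t_d^{1/p^m}],\qquad A_n'=A_n\otimes_AA',\qquad E_n'=A_n'\otimes_{A_n}E_n.\]
By Lemma~\ref{l:basic}(3), $\varinjlim E_n'$ is pre-perfectoid. By Lemma~\ref{l:basic}(4), it suffices to show that $\varinjlim A_n'[1/\pi]$ is pre-perfectoid.

Let $f\in A_n'[1/\pi]$ with $\|f\|\le1$. After increasing $n$, there is $g\in E_n'$ with $\|f-g^p\|\le|\pi|$. Since $\xi=t\otimes1-1\otimes t$ in $E_n'$, we may assume by density that $g$ is a finite sum $\sum a_i\otimes q_i$ with $a_i\in A_n'$ and $q_i\in Q_k$ for some $k$.

We first pass from $Q_k$ to $P$. By almost purity there is $e\in Q_k$ with $\Tr_{Q_k/Q_0}(e)=1$ and $\|e\|\le|\pi|^{-1/(4p)}$. Let $x\colon A_n'[1/\pi]\to C$ be a test point, and write $f(x)=c^p$. Let $y\colon P\to C$ be a point whose restriction to $A$ is $\tau(x,\xi)$ for some $|\xi|\le|\pi|^N$. By \eqref{e:symmetry}, every extension $y'$ of $y$ to $Q$ gives a test point $(y',-\xi,x)$ of $E_n'$. So \eqref{e:roots} yields $|\sum a_i(x)q_i(y')-c|\le|\pi|^{1/p}$. Multiplying by $e(y')$ and summing over the extensions of $y$ to $Q_k$, we get
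\begin{equation}\label{e:near}
\Big|\sum_ia_i(x)b_i(y)-c\Big|\le|\pi|^{3/(4p)}
\end{equation}
with $b_i=\Tr(eq_i)\in Q_0$. We replace the $b_i$ by nearby elements of $P[1/\pi]$, so that \eqref{e:near} still holds for all such pairs $(x,y)$.

Next write $P=\widehat\bigoplus_{a\in I}A'\,t^{a/p^m}$, let $\rho\colon P[1/\pi]\to A'[1/\pi]$ be the projection onto the summand $a=0$, and set
\[g'=\sum_ia_i\,\rho(b_i)\in A_n'[1/\pi].\]
Fix $x$ and $c$ as above. Let $z=t^{1/p^m}(x)$ and $D=\{|Y-z|\le r\}$. Since $|p|\le r$, we have $|Y^{p^m}-t(x)|\le r^{m+1}\le|\pi|^N$ on $D$. There is thus a continuous map $A'\to\O(D)$ which is given by $\tau(x,Y^{p^m}-t(x))$ on $A$ and sends $t^{1/p^m}$ to $Y$. Its value at $Y=z$ is the restriction of $x$ to $A'$.

Under this map, $\sum a_i(x)b_i-c$ becomes a series $\sum_{a\in I}F_a(Y)Y^a$ as in Lemma~\ref{l:trace}, with $F_0(z)=g'(x)-c$. A point of $D$ with compatible roots defines a point $y$ of $P$ to which \eqref{e:near} applies. Therefore
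\[|g'(x)-c|\le r^{-d}|\pi|^{3/(4p)}\le|\pi|^{1/(4p)}.\]
As $x$ was arbitrary, $\|f-g'^p\|\le|\pi|^{1/(4p)}$. We conclude by Lemma~\ref{l:basic}(1).
\end{proof}

\section{The case of groups over a field}

We now prove Theorem~\ref{t:field}. Let $R=K$ and $\pi=\varpi$, and let $(G_n)$ be a tower of isogenies. Choose an open subgroup $B\subseteq G_0$ which is isomorphic as a rigid space to a closed polydisc. This exists because the group law has integral coefficients after rescaling local coordinates at the identity. Let $B_n\subseteq G_n$ be the preimage of $B$. It is a smooth affinoid group.

\begin{lemma}\label{l:identity}
If the tower contains no disc, then $\varinjlim\O(B_n)$ is pre-perfectoid.
\end{lemma}

\begin{proof}
As $K$ is algebraically closed, $\mathfrak B_n=\Spf\O(B_n)^\circ$ is flat and topologically of finite presentation over $\O_K$, with reduced special fibre \cite[\S6.4]{BGR}. The special fibre of $\mathfrak B_n\times\mathfrak B_n$ is also reduced, so the ring of functions on this product is $\O(B_n\times B_n)^\circ$. Hence the group law extends to $\mathfrak B_n$. Its special fibre is a reduced algebraic group over an algebraically closed field, so $\mathfrak B_n$ is smooth. Let $\mathfrak b_n$ be its Lie algebra, a finite free $\O_K$-module.

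Fix $n$. We claim that $\mathfrak b_m\to\mathfrak b_n$ is zero modulo $\varpi$ for some $m\geq n$. Otherwise, for each $m\ge n$ there is $v_m\in\mathfrak b_m$ whose image is not in $\varpi\mathfrak b_n$. By smoothness, there is a formal curve $\O(B_m)^\circ\to\O_K[[\lambda]]$ through the identity with tangent vector $v_m$.

Choose a non-principal ultrafilter on $\N$. The bounded sequences in $K$, modulo those that tend to $0$ along the ultrafilter, form a valued field. Let $C$ be a completed algebraic closure of it. Taking the classes of the sequences of coefficients of our curves, we obtain compatible $\O_K$-algebra maps $\O(B_k)^\circ\to\O_C[[\lambda]]$ for all $k$. For $k=n$ the tangent vector has norm at least $|\varpi|$. Restricting to $|\lambda|\le|\varpi|$ gives a disc in the tower. This proves the claim.

The module of differentials of $\mathfrak B_n$ is generated by left invariant forms. By the claim, these vanish on $\mathfrak B_m$ modulo $\varpi$. So every $f\in\O(B_n)^\circ$ satisfies $df=0$ in the smooth $\O_K/\varpi$-algebra $\O(B_m)^\circ/\varpi$. By the Cartier isomorphism \cite[Theorem 7.2]{Katz}, the kernel of $d$ is the image of the relative Frobenius. Since Frobenius is surjective on $\O_K/\varpi$, it follows that $f$ is a $p$-th power modulo $\varpi$.
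\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:field}]
One implication is Lemma~\ref{l:nodisc}. Suppose that there is no disc, and let $U\subseteq G_0$ be an affinoid open with a toric chart. By Lemma~\ref{l:existence} and Proposition~\ref{p:descent}, it suffices to find a pre-perfectoid tube over $U$.

Put $Q_n=(A_n\otimes_AP)_{\mathrm{red}}$. This is finite \'etale over $Q_0=P$. In characteristic $0$, the reason is that $G_n\to G_0$ is \'etale. In characteristic $p$, this isogeny is a purely inseparable one followed by an \'etale one, and finite \'etale algebras over $P$ are perfect. The tautological point $y\in G_0(Q)$ now has compatible lifts $y_n\in G_n(Q)$.

The map $\beta(y,\xi)=y^{-1}\tau(y,\xi)$ sends $\xi=0$ to the identity. By quasi-compactness of $U$, it takes values in $B$ for $|\xi|\le|\varpi|^N$ and $N$ large. Left translation by $y_n$ then gives compatible isomorphisms
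\[E_n\cong\O(B_n)\otimes_{\O(B),\beta}Q\langle\xi/\varpi^N\rangle.\]
Since $\beta$ is \'etale in $\xi$, Lemma~\ref{l:inverse} shows that $Q\otimes_K\O(B)$ has dense image in $E_0$ after increasing $N$. Hence $Q\otimes_K\varinjlim\O(B_n)$ has dense image in $E$. The completed tensor product of two perfectoid $K$-algebras is perfectoid \cite[Proposition 6.18]{Sch12}. So $E$ is pre-perfectoid by Lemma~\ref{l:identity} and Lemma~\ref{l:basic}(2).
\end{proof}

\section{The case of families}

We turn to Theorem~\ref{t:families}. From now on $\pi$ is a unit multiple of $p$. After shrinking $S$, we may assume that $[p]$ has constant degree $p^h$, and that the invariant differentials of $G$ have a basis $\omega_1,\dots,\omega_d$. Let $\partial_1,\dots,\partial_d$ be the dual vector fields. Note that $[p]^*\omega_j=p\omega_j$.

Let $U\subseteq G$ be an affinoid open with a toric chart, and let $U_n=[p^n]^{-1}(U)$. The kernels $G[p^n]$ are given by finite projective Hopf algebras over $R$, and they form a $p$-divisible group of height $h$. The map $\Spec A_n\to\Spec A$ is a $G[p^n]$-torsor, so it is \'etale after inverting $p$.

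\subsection{The tower on a tube}

Over $\Q_p$, the tower of an analytic $p$-divisible group is locally pulled back from that of a torus, by Fargues \cite{Fargues} and Gerth \cite{Gerth}. We need a similar statement over $Q$, where $G$ is no longer defined. The following lemma does not refer to a group structure.

\begin{lemma}\label{l:kummer}
Let $Q$ be a perfectoid algebra over $\Q_p(\mu_{p^\infty})$. Let $(\Spec F_n)_n$ be a compatible system of $\mu_{p^n}$-torsors over $Q\langle\xi\rangle$, with compatible sections over $\xi=0$. Then over $Q\langle\xi/p^2\rangle$, this is the system of $p^n$-th roots of a unit $u$ with $u(0)=1$ and $\|u-1\|<1$.
\end{lemma}

\begin{proof}
Let $L_n\subseteq F_n$ be the eigenspace of the tautological character. It is an invertible $Q\langle\xi\rangle$-module, and $L_{n+1}^p=L_n$. We write $f(0)$ for the value of $f\in F_n$ on the given section.

Put $\widetilde F_n=F_n\otimes_{Q\langle\xi\rangle}Q\langle\xi^{1/p^\infty}\rangle$. By almost purity, the map $\widetilde F_n^\circ\to(F_n/\xi)^\circ$ is almost surjective. So the idempotent of the section lifts to an element $e\in\widetilde F_n$ of norm at most $|p|^{-1/2}$. Then
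\[\widetilde\ell_n=\sum_{\zeta\in\mu_{p^n}}\zeta^{-1}\zeta^*e\ \in\ L_n\otimes_{Q\langle\xi\rangle} Q\langle\xi^{1/p^\infty}\rangle=\widehat{\bigoplus}_{a\in I}L_n\,\xi^a\]
has norm at most $|p|^{-1/2}$. Its component $\ell_n\in L_n$ for $a=0$ satisfies $\ell_n(0)=1$.

At any point $Q\to C$, the module $L_n\otimes C\langle\xi\rangle$ has a generator $\ell$ with $\ell(0)=1$. Since $\ell^{p^n}$ is a unit of $C\langle\xi\rangle$, we have $|\ell|=1$ everywhere. Thus $\widetilde\ell_n/\ell\in C\langle\xi^{1/p^\infty}\rangle$ has Gauss norm at most $|p|^{-1/2}$, and so does its component $\ell_n/\ell$. The latter has constant term $1$, so it has no zero on $|\xi|\le|p|$. This shows that $\ell_n$ generates $L_n$ over $Q\langle\xi/p\rangle$, for every $n$. We take $\ell_0=1$.

Write $\ell_{n+1}^p=w_n\ell_n$ with $w_n\in Q\langle\xi/p\rangle^\times$. As $w_n(0)=1$, we have $|w_n|=1$ everywhere. Hence $\|w_n-1\|\le|p|$ in $Q\langle\xi/p^2\rangle$. Over this ring, the generators
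\[\ell_n'=\ell_n\prod_{k\ge n}w_k^{p^{k-n}}\]
are defined and satisfy $(\ell_{n+1}')^p=\ell_n'$. Take $u=\ell_0'$.
\end{proof}

\begin{proposition}\label{p:generic}
Suppose that condition \textup{(2)} of Theorem~\ref{t:families} holds. Then the $\pi$-ring $\varinjlim A_n[1/\pi]$ is pre-perfectoid.
\end{proposition}

\begin{proof}
We may assume that $Q_0\ne0$. Choose $Q$ such that it is an algebra over $\Q_p(\mu_{p^\infty})$, that $G[p^\infty]_Q\cong\mu_{p^\infty}^h$, and that $A\to Q$ extends compatibly to all $A_n$. By Lemma~\ref{l:kummer}, after increasing $N$ there are units $u_1,\dots,u_h\in E_0$ with $u_i(0)=1$ and $\|u_i-1\|<1$ such that, compatibly in $n$,
\begin{equation}\label{e:kummer}
E_n=E_0[u_1^{1/p^n},\dots,u_h^{1/p^n}].
\end{equation}
If $\omega_j=\sum_kc_{jk}\,dt_k$, put $\tau^*\omega_j=\sum_k\tau(c_{jk})\,d\xi_k$. These forms are a basis of the differentials of $E_0$ over $Q$. Define $M_{ij}\in E_0$ by
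\[du_i/u_i=\sum_jM_{ij}\,\tau^*\omega_j.\]

\emph{Step 1: The $M_{ij}$ lie in $Q$.} It suffices to show that they are independent of $\xi$ at each inner point $y\colon Q\to C$. Such a point gives a geometric point $s$ of $S$ and a point $x\in G_s(C)$. The map $\tau(x,-)$ identifies the polydisc with an open neighbourhood of $x$ in $G_s$. This contains $x+B$ for an open subgroup $B$ which is a polydisc.

Let $b\in B(C)$. Translation by $b$ lifts to an equivariant automorphism of the torsor $[p^n]\colon G_s\to G_s$, namely translation by any $b_n$ with $p^nb_n=b$. By \eqref{e:kummer}, the function $u_i(\,\cdot+b)/u_i$ on $x+B$ is therefore a $p^n$-th power for all $n$. It is constant by \eqref{e:constant}. So $du_i/u_i$ is invariant under $B(C)$. This means that $M_{ij}$ is constant on $x+B$, and hence on the whole polydisc.

\emph{Step 2: The matrix $M$ has rank $d$ at every point $y\colon Q\to C$, inner or not.} Suppose that $M(y)v=0$ for some $0\ne v\in C^d$. As $C$ has characteristic $0$, the differential equation $\tau^*\omega_j=v_j\,d\lambda$ has a convergent solution $\xi(\lambda)$ with $\xi(0)=0$. After scaling $v$, its components lie in $\pi^N\O_C\langle\lambda\rangle$.

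By Step 1 we have $u_i=1$ along this curve. Sending all $u_i^{1/p^n}$ to $1$, we extend it to $E$. By restriction we get compatible ring homomorphisms $\gamma_n\colon A_n\to C\langle\lambda\rangle$. They satisfy
\begin{equation}\label{e:derivative}
p^n\frac{d}{d\lambda}\gamma_n(f)=\sum_jv_j\,\gamma_n(\partial_jf)\qquad\text{for all }f\in A_n,
\end{equation}
where $\partial_j$ is the invariant vector field on $U_n\subseteq G$. For $n=0$ this is the differential equation. For general $n$, both sides are derivations, and they agree on $A$ because $[p^n]^*\omega_j=p^n\omega_j$. They then agree on $A_n$, because $A_n[1/p]$ is \'etale over $A[1/p]$.

Suppose that $y$ is not inner. Then $y(A)\subseteq\O_C$, so $\gamma_0(A)\subseteq\O_C\langle\lambda\rangle$. As $A_n$ is integral over $A$, also $\gamma_n(A_n)\subseteq\O_C\langle\lambda\rangle$. The vectors $(\partial_jf)_j$ for $f\in A_n$ span the fibre of $A_n^d$ at each point, since local coordinates on $U_n$ can be approximated by fractions of global functions. So they generate $A_n^d$. Now \eqref{e:derivative} gives $|v_j|\le|p|^n$ for all $j$ and $n$, a contradiction.

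Suppose that $y$ is inner. Then the $\gamma_n$ are continuous, and they define morphisms $\gamma_n\colon\B_C\to G_s$ with $\gamma_n^*\omega_j=p^{-n}v_j\,d\lambda$. The map $\phi_n=\gamma_n-\gamma_n(0)$ is additive, because $\phi_n(\lambda+\lambda')-\phi_n(\lambda)-\phi_n(\lambda')$ has zero differential. Since $[p]\circ\phi_{n+1}=\phi_n$, the maps $\lambda\mapsto\phi_n(p^n\lambda)$ on $|\lambda|\le|p|^{-n}$ glue to a non-zero homomorphism $\Ga\to G_s$. This contradicts the hypothesis.

\emph{Step 3.} By Step 2 and Lemma~\ref{l:inverse}, the ring $Q[u_1,\dots,u_h]$ is dense in $E_0$ after increasing $N$. By \eqref{e:kummer}, the map
\[Q\langle Z_1^{1/p^\infty},\dots,Z_h^{1/p^\infty}\rangle\to\widehat E,\qquad Z_i^{1/p^n}\mapsto u_i^{1/p^n},\]
then has dense image. So $E$ is pre-perfectoid by Lemma~\ref{l:basic}(2), and Proposition~\ref{p:descent} applies.
\end{proof}

\subsection{Crossing the locus $p=0$}

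If $p$ is invertible in $R$, then Proposition~\ref{p:generic} and Lemma~\ref{l:existence} already produce $G_\infty$. In general we must also take care of the set $V(\pi)$ of points where $\pi=0$. There we use the familiar fact that $[p]$ factors through Frobenius.

\begin{lemma}\label{l:special}
For every $f\in A_n$ there is $g\in A_{n+1}$ such that $f-g^p$ vanishes on $V(\pi)$.
\end{lemma}

\begin{proof}
The quotient $\overline R$ of $R$ by the closure of the ideal $(\pi^{1/p^\infty})$ is zero or perfectoid of characteristic $p$. The base change of $U_{n+1}$ to $\overline R$ is a smooth affinoid, whose ring $A_{n+1}\widehat\otimes_R\overline R$ is a quotient of $A_{n+1}$. On it we have $df=0$, because $[p]^*\omega_j=0$. In a toric chart $t$ over the perfect ring $\overline R$, the ring of functions is free over its subring of $p$-th powers, on the $t^j$ with $j\in\{0,\dots,p-1\}^d$. Hence $f$ is locally a $p$-th power. The local roots are unique, so they glue. Lift the result to $A_{n+1}$.
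\end{proof}

\begin{proposition}\label{p:glue}
If the $\pi$-ring $\varinjlim A_n[1/\pi]$ is pre-perfectoid, then so is the $\varpi$-ring $\varinjlim A_n$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_\varpi$. Let $A_\infty$ be the completion of $\varinjlim A_n$, and let $J\subseteq A_\infty$ be the closure of the ideal $(\pi^{1/p^\infty})$.

\emph{Step 1: For $f\in J$ with $\|f\|<1$, there is $g\in J$ with $\|f-g^p\|\le|\varpi|$.} By density we may assume that $f=\pi^\eta a$ with $a\in A_n$ and $\eta>0$. For small $\epsilon>0$, put $f_1=\pi^{\eta-2p\epsilon}a$. Pointwise we have $|f_1|=|f|^{1-\theta}|a|^\theta$ with $\theta=2p\epsilon/\eta$. So $\|f_1\|\le1$ if $\epsilon$ is small enough. By hypothesis there is $w\in A_m[1/\pi]$, for some $m$, with $|f_1-w^p|\le|\pi|$ wherever $\pi\ne0$. Lemma~\ref{l:riemann} extends $\pi^\epsilon w$ to an element $j\in A_m$. Then $g=\pi^\epsilon j\in J$ satisfies $|f-g^p|\le|\pi|\le|\varpi|$ at all points.

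\emph{Step 2: If $a\in A_\infty$ has supremum $<\delta$ on $V(\pi)$, then $\|a-j\|\le\delta$ for some $j\in J$.} Consider the closed $R$-subalgebra
\[\Lambda=\{(r,r+j):r\in R,\ j\in J\}\subseteq R\times A_\infty.\]
The norm of $(r,r+j)$ is $\max(\|r\|,\|j\|)$. Since $R$ is perfectoid and Frobenius is additive modulo $p$, Step 1 and Lemma~\ref{l:basic}(1) show that $\Lambda$ is perfectoid. It contains $\pi(R\times A_\infty)$. So every point of $\Lambda$ with $\pi\ne0$ comes from a point of $R$ or of $A_\infty$.

By compactness of the Berkovich spectrum of $A_\infty$, there is $k$ such that $a$ has supremum $<\delta$ on $\{|\pi|\le|\varpi|^k\}$. Apply Lemma~\ref{l:cutoff} to $w=(0,\pi a)/\pi\in\Lambda[1/\pi]$, and let $(r,r+j)$ be the resulting element. Evaluating at the points of $R$ gives $\|r\|\le\delta$. Evaluating at the points of $A_\infty$ gives $\|a-r-j\|\le\delta$. Hence $\|a-j\|\le\delta$.

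\emph{Step 3.} Let $f\in A_n$ with $\|f\|<1$, and choose $g$ as in Lemma~\ref{l:special}. Its supremum on $V(\pi)$ is $<1$. By Step 2 we can change $g$ by an element of $J$ so that $\|g\|<1$. The function $f-g^p$ still vanishes on $V(\pi)$, so it lies in $J$ by Step 2. By Step 1 there is $g_1$ with $\|f-g^p-g_1^p\|\le|\varpi|$. Thus $\|f-(g+g_1)^p\|\le|\varpi|$, and Lemma~\ref{l:basic}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:families}]
Condition (2) implies (1) by Propositions~\ref{p:generic} and~\ref{p:glue} and Lemma~\ref{l:existence}. Conversely, a non-zero homomorphism $\phi\colon\Ga\to G_s$ in characteristic $0$ gives the disc $\gamma_n(\lambda)=\phi(\lambda/p^n)$. So (1) implies (2) by Lemma~\ref{l:nodisc}. The statement on abelian schemes is part of Corollary~\ref{c:abelian} below.
\end{proof}

\begin{remark}
Tilde-limits are only defined for quasi-compact transition maps. If $G$ is a smooth commutative rigid group over $K$ and $[p]$ is surjective and quasi-compact, then its kernel is quasi-compact of dimension $0$. So $[p]$ is a torsor under a finite group scheme, and hence an isogeny. Theorem~\ref{t:families} therefore settles \cite[Question 2.11]{BGH} for all smooth groups which are $p$-divisible in the sense used there.
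\end{remark}

\section{Applications}

\subsection{Families of abelian varieties}

\begin{corollary}\label{c:abelian}
In the setting of Theorem~\ref{t:families}, suppose that every geometric fibre of characteristic $0$ is an extension of a quasi-compact group by a torus. Then there is a perfectoid tilde-limit $G_\infty\sim\varprojlim_{[p]}G$. This applies to the analytification of any abelian scheme over a perfectoid Tate ring, and of any extension of one by a torus.
\end{corollary}

\begin{proof}
Units on the affine line are constant. So it suffices to show that a homomorphism $\phi\colon\Ga\to H$ to a quasi-compact group in characteristic $0$ is zero. Let $\omega$ be an invariant form on $H$, and write $\phi^*\omega=v\,d\lambda$ with $v\in C$. Cover $H$ by finitely many affinoids on which $\omega$ is a finite sum $\sum f_l\,dg_l$.

The map $\lambda\mapsto\phi(\lambda/p^n)$ pulls $\omega$ back to $p^{-n}v\,d\lambda$, and it sends the Gauss point of $\B_C$ into one of these affinoids. On the completed residue field of the Gauss point, $d/d\lambda$ has norm at most $1$. Hence $|p^{-n}v|\le\max\|f_l\|\,\|g_l\|$ for all $n$. So $v=0$ for all $\omega$, and $\phi=0$. Finally, $[p]$ is an isogeny on the group schemes in the statement, and therefore on their analytifications.
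\end{proof}

No assumption is made on the reduction of the fibres, and its toric rank may vary along $S$. For an abeloid variety over $K$ we recover \cite[Theorem 1]{BGH}.

\subsection{Covers of semi-abeloid varieties}

Let $K$ have characteristic $0$, and let $G$ be an extension of an abeloid variety by a torus. For a closed subgroup $H\subseteq T_pG$, let $G_H$ be the tower of covers of $G$ which correspond to the subgroups $H+p^nT_pG$. The following extends \cite[Theorem 1.4]{BCH} to groups that are not algebraic.

\begin{corollary}
The tower $G_H$ has a perfectoid tilde-limit if and only if the Hodge--Tate map $\Lie G\to(T_pG/H)\otimes_{\Z_p}K(-1)$ is injective.
\end{corollary}

\begin{proof}
Let $\widehat G\subseteq G$ be the open subgroup of topologically $p$-torsion elements. It is a $p$-divisible rigid analytic group with the same Tate module and Hodge--Tate map, and the statement holds for $\widehat G$ by \cite[Theorem 1.4]{BCH}. A disc in $G_H$ can be translated and shrunk until it lies over $\widehat G$. So $G_H$ contains a disc if and only if $\widehat G_H$ does. Apply Theorem~\ref{t:field} to both towers.
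\end{proof}

\subsection{Drinfeld modules}

In characteristic $p$, Theorem~\ref{t:field} also applies to \'etale towers, such as the division towers of a Drinfeld module of generic characteristic.

\begin{corollary}
Let $K$ have characteristic $p$, and let $\phi(x)=a_0x+a_1x^p+\dots+a_rx^{p^r}$ with $r\ge1$ and $a_r\ne0$. Then $\varprojlim_\phi\Ga$ has a perfectoid tilde-limit if and only if $|a_0|<1$.
\end{corollary}

\begin{proof}
If $|a_0|\ge1$, the local inverse of $\phi$ maps a small disc around $0$ into itself. Its iterates form a disc in the tower.

Let $|a_0|<1$, and let $\gamma_n\in C\langle\lambda\rangle$ satisfy $\gamma_n=\phi(\gamma_{n+1})$. The $\gamma_n$ are uniformly bounded, because $|\phi(x)|>|x|$ for large $|x|$. So the equations $\gamma_n'=a_0^k\gamma_{n+k}'$ force $\gamma_n'=0$, and all $\gamma_n$ are functions of $\lambda^p$. Repeating the argument shows that they are constant.
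\end{proof}

\appendix
\section{A tower which is only fibrewise perfectoid}

We prove Theorem~\ref{t:counter}. The obstruction is a continuous derivation at a single point. Let $K$ have characteristic $p$, let $|\varpi|=1/2$, and let $R=K\langle z^{1/p^\infty}\rangle$. For integers $k_n\ge2$ to be chosen below, put
\[a_n=\varpi^{-n}+(z/\varpi^{n+1})^{k_n},\qquad G_n=\{(x,y_1,\dots,y_n):|x|\le1,\ y_i^p-y_i=a_ix\text{ for all }i\}.\]
These are smooth $S$-groups under addition, and the projections $G_n\to G_{n-1}$ are \'etale isogenies.

\begin{lemma}\label{l:fibres}
Every geometric fibre of this tower has a perfectoid tilde-limit.
\end{lemma}

\begin{proof}
At any geometric point $s$ we have $|a_n(s)|\to\infty$, whether or not $z(s)=0$. On the fibre,
\[\|x-(y_n/a_n^{1/p})^p\|=\|y_n/a_n\|\le|a_n(s)|^{1/p-1}\]
for large $n$. So $x$ is a limit of $p$-th powers. Since $\O(G_{n,s})$ is generated by $x$ over its subring of $p$-th powers, Lemma~\ref{l:basic}(1) and Lemma~\ref{l:existence} apply.
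\end{proof}

For $n\ge j\ge1$ and $\rho\in2^{\Q}$ with $\rho\leq 1$, put $r_j=2^{-j}/\max_{i\le j}\|a_i\|$ and
\[W_{j,n}(\rho)=\{|z|\le\rho,\ |x|\le r_j,\ |y_1|,\dots,|y_j|\le2^{-j}\}\subseteq G_n.\]
Then $W_{j,j}(\rho)$ maps isomorphically to $\{|z|\le\rho,\ |x|\le r_j\}\subseteq G_0$, and $W_{j,n}(\rho)$ is its preimage in $G_n$. Let $o$ be the point where all coordinates vanish, and put $Df=(\partial f/\partial x)(o)$. Finally, let $\rho_{j,n}=2^{-j-1/n}$.

\begin{lemma}\label{l:derivation}
The $k_n$ can be chosen such that $|Df|\le r_j^{-1}\|f\|$ for all $n\ge j\ge1$ and all $f\in\O(W_{j,n}(\rho_{j,n}))$.
\end{lemma}

\begin{proof}
For $n=j$ this is the Cauchy estimate. Suppose that $k_1,\dots,k_{n-1}$ have been chosen, and fix $j<n$. It suffices to prove the estimate for all large $k_n$. Put $\rho=\rho_{j,n}$ and $\rho'=\rho_{j,n-1}$, so that $2^{-n}\le\rho'<\rho$. For large $k_n$, the norms of $a_nx$ on $W_{j,j}(\rho)$ and on $W_{j,j}(\rho')$ are
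\[L=r_j(2^{n+1}\rho)^{k_n}\qquad\text{and}\qquad L'=r_j(2^{n+1}\rho')^{k_n}.\]
Both $L'$ and $L/L'$ tend to $\infty$ with $k_n$.

Write $f=\sum_{i<p}f_iy_n^i$ with $f_i\in\O(W_{j,n-1}(\rho))$. The norm of this ring is attained at the finitely many points $\zeta$ above the Gauss point of $W_{j,j}(\rho)$. The derivation $\partial/\partial x$ extends to the completed residue field of the Gauss point, and then to its finite separable extension $\mathcal H(\zeta)$. So $x$ is not a $p$-th power in $\mathcal H(\zeta)$. By the equivalence of norms in finite dimension, there is a constant $c$, independent of $k_n$, such that
\[\max_{i<p}|g_ix^{i/p}|\le c\,\Big|\sum_{i<p}g_ix^{i/p}\Big|\qquad\text{for all }\zeta\text{ and all }g_i\in\mathcal H(\zeta).\]
Now $a_n^{1/p}\in R$, and above $\zeta$ we have $y_n=(a_nx)^{1/p}(1+\epsilon)$ with $|\epsilon|=L^{1/p^2-1/p}$. Once $c|\epsilon|<1$, it follows that
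\[\|f_i\|\le c\,L^{-i/p}\|f\|.\]

On $W_{j,n}(\rho')$ we have $|y_n|\le L'^{1/p}$. So for $i\ge1$ and large $k_n$, the term $f_iy_n^i$ is bounded there by $c(L'/L)^{i/p}\|f\|\le\|f\|$. Hence $f_0$ is bounded by $\|f\|$ on $W_{j,n-1}(\rho')$, and $|Df_0|\le r_j^{-1}\|f\|$ by induction. Finally, $Df=Df_0-\varpi^{-n}f_1(o)$. The last term has absolute value at most $2^ncL^{-1/p}\|f\|$, which is at most $\|f\|$ for large $k_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Choose the $k_n$ as in Lemma~\ref{l:derivation}. By Lemma~\ref{l:fibres}, it remains to rule out a perfectoid tilde-limit $X\sim\varprojlim G_n$. The preimages $V_j\subseteq X$ of $W_{j,j}(2^{-j})$ are decreasing quasi-compact opens with intersection $\{o\}$. So they form a neighbourhood basis of $o$. Hence some $V_j$ lies in an affinoid perfectoid as in Lemma~\ref{l:nodisc}(1), and it is a rational subset of it.

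The functions of finite level are then dense in $\O(V_j)$. Since $V_j$ surjects onto each $W_{j,n}(2^{-j})$, Lemma~\ref{l:derivation} shows that $D$ is bounded on these functions. It therefore extends to a derivation $\O(V_j)\to K$ with $Dx=1$. This is impossible, because $\O(V_j)$ is perfect.
\end{proof}

\end{document}
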